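\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\argmax}{\operatorname*{argmax}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eof}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof for optimal consumption-investment\\
with coupled constraints, regime switching\\ and random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Hu, Shi and Xu solved the power utility consumption-investment problem with
coupled constraints, regime switching and random coefficients by means of a
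diagonally quadratic system of backward stochastic differential equations
(BSDEs). We give a short, self-contained proof of their theorem, including
existence and uniqueness for the system, the formula for the value, and the
description of all optimal strategies. We restrict the strategies to compact
sets and then use one verification identity and one energy inequality. No
comparison theorem, change of measure, or result on quadratic BSDEs or BMO
martingales is needed. The same argument covers positive and negative powers,
and exponential utility with a deterministic interest rate.

\section{Introduction}
The consumption-investment problem of Merton \cite{Merton} asks how wealth
should be divided between spending and trading. When the coefficients are
random and the constraints are merely closed, its value is described by a BSDE
with quadratic growth. This was shown by Hu, Imkeller and M\"uller \cite{HIM}
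for terminal wealth, and by Cheridito and Hu \cite{CH} with consumption.

If the coefficients also depend on a Markov chain, there is one equation for
each regime. Hu, Shi and Xu \cite{HSX} treat this model with a joint constraint
on consumption and investment. Their main result
\cite[Theorems 3.5, 3.7 and 3.8]{HSX} states that the system for power utility
has exactly one uniformly positive solution, and that this solution determines
the value and the optimal strategies. For existence they cut off the generator,
regularize it by inf- or sup-convolution, apply the multidimensional comparison
theorem of Hu and Peng \cite{HP} to barriers built separately for each sign of
the power, and invoke the stability theorem of Kobylanski \cite{Ko}. For
uniqueness they use a logarithmic transformation, a BMO change of measure in
each regime, and Gronwall's inequality. Verification is a third argument, with
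another change of measure.

General results on diagonally quadratic systems are given by Hu and Tang
\cite{HT}, Fan, Hu and Tang \cite{FHT,FHT2}, and Wang and Jia \cite{WJ}. They
are proved by iterating scalar quadratic BSDEs, and so rest on the scalar
theory, for which see \cite{Ko,Te,BE,BEK}. Adapting them to the present system
would move the difficulty into those results.

Our proof takes from BSDE theory only the existence of solutions for Lipschitz
generators. The generator at hand is a supremum or infimum of affine functions,
so it becomes globally Lipschitz when the strategies are confined to a compact
set. The verification identity, which the control problem requires in any case,
then shows that the approximate solutions are monotone and uniformly bounded,
and later gives uniqueness. Admissibility of the optimal strategy follows from
coercivity of the Hamiltonian. One energy inequality gives both the convergence
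of the martingale parts and the BMO bound.

Several of these ideas have earlier sources. Approximating a utility
maximization problem by the Lipschitz BSDEs of bounded strategies appears in
Lim and Quenez \cite{LQ1,LQ2}, who build on the verification principle of
El Karoui, Peng and Quenez \cite{EPQ}. The identity we use is the martingale
optimality principle, as in \cite{HIM,CH,Nutz,HSX}. Deducing uniqueness from it
is familiar from Riccati equations; see Hu and Zhou \cite{HZ}. Hu, Liang and
Tang \cite{HLT} use a Markov chain to prove uniqueness for a system. The
exponential test function and the use of weak compactness come from Kobylanski
\cite{Ko} and, before her, Boccardo, Murat and Puel \cite{BMP}; our passage to
the limit is a shortened form of that argument, proved here in full. What we
add is the admissibility criterion in Lemma \ref{ver}(ii), the symmetric form
of the estimate in Lemma \ref{energy}, and the observation that these tools
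suffice for the whole theorem.

Section \ref{fm} describes the model, and Section \ref{pow} proves the main
theorem. Section \ref{exp} obtains \cite[Theorems 5.1--5.3]{HSX} from the same
proof, and Section \ref{con} concludes.

\subsection*{Notation}
Fix $T>0$. A complete probability space carries an $n$-dimensional Brownian
motion $W$ and an independent Markov chain $\alpha$ on
$\cM=\{1,\dots,\ell\}$ with generator $(q^{ij})$ and $\alpha_0=i_0$. The
augmented filtrations of $(W,\alpha)$ and of $W$ are $(\cF_t)$ and $(\cF^W_t)$.
The first is meant unless we say otherwise, and $\E_t=\E[\,\cdot\mid\cF_t]$.
A prime denotes transposition, and $\|\cdot\|$ is the norm of
$L^2=L^2(dt\otimes d\mathbb P)$. For processes $(\phi^i)_{i\in\cM}$ we write
$\phi^\alpha_t=\phi^{\alpha_t}_t$. Integrands and strategies that agree
$dt\otimes d\mathbb P$-a.e.\ are identified, so in them $\alpha_t$ may be read
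as $\alpha_{t-}$.

A process $Y$ is of class (D) if the variables $Y_\tau$, over all stopping
times $\tau\le T$, are uniformly integrable. An $\cF^W$-predictable process $Z$
belongs to BMO if $\E[\int_\tau^T|Z|^2ds\mid\cF^W_\tau]$ is bounded by one
constant for all $\cF^W$-stopping times $\tau\le T$. The letter $K$ denotes a
positive constant that may change at each occurrence and never depends on the
approximation indices $k,\nu$.

\subsection*{Two standard facts}
Apart from basic stochastic calculus and analysis, we use only the following.
\begin{itemize}
\item[(F1)] (Pardoux and Peng \cite{PP}.) Let $F(\omega,t,y,z)$ be
$\R^\ell$-valued, $\cF^W$-predictable and uniformly Lipschitz in $(y,z)$, with
$F(\cdot,\cdot,0,0)$ bounded. The BSDE with generator $F$ and a constant
terminal value has an $\cF^W$-predictable solution $(Y,Z)$ with $Y$ continuous,
$\E\sup_t|Y_t|^2<\infty$ and $\|Z\|<\infty$.
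\item[(F2)] (Measurable maximum theorem \cite[Theorem 18.19]{AB}.) Let $u$
range over a nonempty compact subset of a Euclidean space, and let
$F(\omega,t,u)$ be real, predictable in $(\omega,t)$ and continuous in $u$.
Then $\max_uF$ is predictable and is attained by a predictable process. This
holds for either filtration.
\end{itemize}

\section{Problem formulation}\label{fm}
\subsection{Financial market}
There are a bond and $m\le n$ stocks. In regime $i$, the interest rate is
$r^i$, the vector of excess returns is $b^i\in\R^m$, the volatility is
$\sigma^i\in\R^{m\times n}$, and the investor discounts at rate $\rho^i$.

\begin{assumption}\label{A1}
The processes $r^i,b^i,\sigma^i,\rho^i$ are bounded and $\cF^W$-predictable,
and $\sigma^i(\sigma^i)'\ge\delta I_m$ for a constant $\delta>0$.
\end{assumption}

\subsection{Optimal investment-consumption problem}
An investor who holds the fractions $\pi$ of wealth in the stocks and consumes
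at the relative rate $c$ has wealth
\[
dX=X(r^\alpha+\pi'b^\alpha-c)\,dt+X\pi'\sigma^\alpha dW,\qquad X_0=x>0 .
\]
Given a utility $U$ and a set $\cU$ of admissible strategies, put
\[
J(x,i_0;\pi,c)=\E\Big[\int_0^Te^{-\int_0^t\rho^\alpha ds}U(c_tX_t)\,dt
+e^{-\int_0^T\rho^\alpha ds}U(X_T)\Big].
\]
The problem is to find $V(x,i_0)=\sup_{\cU}J$ and the strategies that attain
it. The pair $(\pi,c)$ must stay in a closed set
$\Theta\subset\R^m\times[0,\infty)$, which need not be convex or a product.

\section{Power utility}\label{pow}
Let $U(x)=x^\gamma/\gamma$ with $\gamma\in(-\infty,0)\cup(0,1)$, where
$0^\gamma=\infty$ for $\gamma<0$. As in \cite{HSX}, $\cU$ consists of the
predictable $\Theta$-valued pairs with $\int_0^T(|\pi|^2+c)\,dt<\infty$ a.s.
For $\gamma<0$ one also requires that $X^\gamma$ be of class (D) and that
$\E\int_0^T(cX)^\gamma dt<\infty$.

\begin{assumption}\label{A2}
The set $\Theta$ is nonempty. If $\gamma<0$, it contains a point with $c>0$.
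\end{assumption}
This is weaker than the hypothesis of \cite{HSX}, which asks for
$(0,0)\in\Theta$ if $\gamma>0$, and for a point $(0,c)\in\Theta$ with $c>0$ if
$\gamma<0$.

The system to be solved is
\begin{equation}\label{P}
\begin{cases}
dP^i=-\big[f^i(P^i,\Lambda^i)-(\rho^i-\gamma r^i)P^i+\sum_jq^{ij}P^j\big]dt
+(\Lambda^i)'dW,\\
P^i_T=1,\qquad i\in\cM,
\end{cases}
\end{equation}
where, for $p>0$ and $\lambda\in\R^n$,
\[
f^i(p,\lambda)=\gamma\sup_{(\pi,c)\in\Theta}
\Big[-\frac{1-\gamma}2|\pi'\sigma^i|^2p+\pi'(pb^i+\sigma^i\lambda)
+\frac{c^\gamma}\gamma-pc\Big].
\]

\begin{definition}\label{def}
A uniformly positive solution is an $\cF^W$-predictable family
$(P^i,\Lambda^i)_{i\in\cM}$ satisfying the system, such that each $P^i$ lies
between two positive constants and each $\Lambda^i$ belongs to BMO.
\end{definition}

We first isolate the structure that the proof uses. Let
$\epsilon=\operatorname{sgn}\gamma$. For $u=(\pi,c)$ set
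\begin{gather*}
a^i(u)=\gamma\Big[r^i+\pi'b^i-c-\frac{1-\gamma}2|\pi'\sigma^i|^2\Big]-\rho^i,
\qquad v^i(u)=\gamma(\sigma^i)'\pi,\\
L(u)=c^\gamma,\qquad N(u)=1+|\pi|^2+c+c^\gamma .
\end{gather*}
Let $A=\{u\in\Theta:N(u)<\infty\}$ and $A_k=\{u\in A:N(u)\le k\}$, so that
$A_\infty=A$. These data have two properties.
\begin{itemize}
\item[(H1)] $A$ is nonempty and $A_k$ is compact for $k<\infty$. The functions
$a^i,v^i,L,N$ are continuous on $A$ and $\cF^W$-predictable, $L\ge0$, $N\ge1$,
and $|a^i|+|v^i|^2+L\le KN$.
\item[(H2)] For every $M\ge1$ there is $K$ such that
$\epsilon(a^ip+L)\le K-N/K$ on $A$ for all $p\in[1/M,M]$.
\end{itemize}
Property (H1) is immediate. Property (H2) follows from
\[
\epsilon(a^ip+L)\le K(1+|\pi|)
-\frac{|\gamma|}M\Big(\frac{(1-\gamma)\delta}2|\pi|^2+c\Big)+\epsilon c^\gamma,
\]
because either $\epsilon=-1$, or $0<\gamma<1$ and $c^\gamma=o(c)$ as
$c\to\infty$.

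Fix $u_0\in A$ and an integer $k_0\ge N(u_0)$. For $k_0\le k\le\infty$ define
\[
H^i(u,p,\lambda)=a^i(u)p+v^i(u)'\lambda+L(u),\qquad
G^i_k(p,\lambda)=\epsilon\sup_{u\in A_k}\epsilon H^i(u,p,\lambda).
\]
Then $G^i_\infty(p,\lambda)=f^i(p,\lambda)-(\rho^i-\gamma r^i)p$. Thus
\eqref{P} is the case $g^i=G^i_\infty(P^i,\Lambda^i)$ of
\begin{equation}\label{g}
dP^i=-\Big[g^i+\sum_jq^{ij}P^j\Big]dt+(\Lambda^i)'dW,\qquad P^i_T=1,
\qquad i\in\cM.
\end{equation}
The three lemmas below and the proof of Theorem \ref{main} use only (H1) and
(H2).

\begin{lemma}\label{ham}
For every $M\ge1$ there is $K$ such that, for $p\in[1/M,M]$ and
$\lambda\in\R^n$:
\begin{itemize}
\item[(i)] $|G^i_k(p,\lambda)|\le K(1+|\lambda|^2)$ for $k_0\le k\le\infty$;
\item[(ii)] $\epsilon H^i(\cdot,p,\lambda)$ attains its supremum on $A$, and
every maximum point satisfies $N(u)\le K(1+|\lambda|^2)$. In particular
$G^i_k(p,\lambda)=G^i_\infty(p,\lambda)$ when $k\ge K(1+|\lambda|^2)$.
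\end{itemize}
\end{lemma}
\pf
Since $|v^i|^2\le KN$, Young's inequality and (H2) give
\[
\epsilon H^i(u,p,\lambda)\le K(1+|\lambda|^2)-N(u)/K,\quad\text{while}\quad
\epsilon H^i(u_0,p,\lambda)\ge-K(1+|\lambda|^2).
\]
This proves (i). It also shows that every $u$ doing at least as well as $u_0$
lies in a compact set $\{N\le K(1+|\lambda|^2)\}$, which proves (ii).
\eof

A \emph{control} is a predictable $A$-valued process $u$ with
$\int_0^TN(u)\,dt<\infty$ a.s. Along a control we write $a,v,L,N$ for
$a^\alpha(u),v^\alpha(u),L(u),N(u)$, and define the positive continuous process
$\Gamma$ by
\begin{equation}\label{Gamma}
d\Gamma=\Gamma(a\,dt+v'dW),\qquad\Gamma_0=1 .
\end{equation}
For power utility, $\Gamma_t=e^{-\int_0^t\rho^\alpha ds}(X_t/x)^\gamma$ by
It\^o's formula. We call $u$ \emph{regular} if $\Gamma$ is of class (D) and
$\E\int_0^T\Gamma L\,dt<\infty$. Its normalized payoff is then
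\[
I_t(u)=\Gamma_t^{-1}\,\E_t\Big[\Gamma_T+\int_t^T\Gamma L\,ds\Big].
\]

\begin{lemma}\label{ver}
Let $\cF^W$-predictable processes $(P^i,\Lambda^i,g^i)$ satisfy \eqref{g}, with
$\int_0^T(|g^i|+|\Lambda^i|^2)dt<\infty$ a.s. Let $u$ be a control and put
$\Delta=g^\alpha-H^\alpha(u,P^\alpha,\Lambda^\alpha)$.
\begin{itemize}
\item[(i)] Suppose $u$ is regular, $\Gamma P^\alpha$ is of class (D), and
either $\Delta\ge0$ a.e.\ or $\Delta\le0$ a.e. Then
\[
P^\alpha_t=I_t(u)+\Gamma_t^{-1}\,\E_t\int_t^T\Gamma\Delta\,ds .
\]
\item[(ii)] Suppose the $P^i$ are bounded below by a positive constant and
$\Delta\ge0$ a.e. Then $u$ is regular.
\end{itemize}
\end{lemma}
\pf
The processes $1_{\{\alpha_t=j\}}-\int_0^tq^{\alpha_sj}ds$ are martingales of
finite variation. Apply the product rule to
$\Gamma P^\alpha=\sum_j\Gamma P^j1_{\{\alpha=j\}}$. The terms containing
$q^{ij}$ cancel, leaving the drift
$\Gamma(aP^\alpha+v'\Lambda^\alpha-g^\alpha)=-\Gamma(L+\Delta)$. Hence
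\[
R_t=\Gamma_tP^\alpha_t+\int_0^t\Gamma(L+\Delta)\,ds
\]
is a local martingale, starting from the constant $P_0^{i_0}$.

(i) Take expectations along a localizing sequence. Since $\Delta$ has one sign,
monotone convergence gives $\E\int_0^T\Gamma|\Delta|\,dt<\infty$. So $R$ is of
class (D) and is a martingale. The claim is the equality $R_t=\E_tR_T$.

(ii) Here $R$ is nonnegative, hence a supermartingale. Therefore
$\E[\Gamma_\tau+\int_0^\tau\Gamma L\,dt]\le K$ for all stopping times
$\tau\le T$. Let $\tau_\nu=T\wedge\inf\{t:\Gamma_t+\int_0^tN\,ds\ge\nu\}$. By
(H2) with $p=1$ we have $N\le K-K\epsilon(a+L)$, and so \eqref{Gamma} yields
\[
\E\int_0^{\tau_\nu}\Gamma N\,dt\le K\int_0^T\E\Gamma_t\,dt
-K\epsilon\,\E\Big[\Gamma_{\tau_\nu}-1+\int_0^{\tau_\nu}\Gamma L\,dt\Big]\le K.
\]
The variable $S_\nu=\sup_{t\le\tau_\nu}\Gamma_t$ is bounded. Using
\eqref{Gamma}, the bound $|a|+|v|^2\le KN$, and the Burkholder--Davis--Gundy
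and Cauchy--Schwarz inequalities, we get
\[
\E S_\nu\le K+K\,\E\Big[\Big(S_\nu\int_0^{\tau_\nu}\Gamma N\,dt\Big)^{1/2}\Big]
\le K+K(\E S_\nu)^{1/2}.
\]
Thus $\E S_\nu\le K$. Letting $\nu\to\infty$ gives $\E\sup_t\Gamma_t<\infty$,
so $u$ is regular.
\eof

\begin{remark}\label{regime}
System \eqref{g} does not involve $\alpha$. We may therefore apply Lemma
\ref{ver} with a chain started at any $i\in\cM$, on a product extension of the
space if necessary. The event $\{\alpha_t=i\}$ is then independent of $W$ and
has probability at least $e^{q^{ii}t}>0$. Consequently, if the variables
$\xi^j$ are $\cF_T^W$-measurable and $\xi^{\alpha_t}\ge0$ a.s.\ for every
initial regime, then $\xi^i\ge0$ a.s.\ for all $i$.
\end{remark}

\begin{lemma}\label{energy}
Let $C\ge1$. Suppose that each of the $\cF^W$-predictable triples $(Y,Z,\phi)$
and $(\tilde Y,\tilde Z,\tilde\phi)$ satisfies
\[
dY=-\phi\,dt+Z'dW,\quad Y_T=1,\quad|Y|\le C,\quad|\phi|\le C(1+|Z|^2),
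\quad\|Z\|<\infty .
\]
Then, with $K$ depending only on $C$, for all $\cF^W$-stopping times
$\tau\le T$,
\[
\E\Big[\int_\tau^T|Z-\tilde Z|^2dt\,\Big|\,\cF^W_\tau\Big]\le
K\,\E\Big[\int_\tau^T|Y-\tilde Y|\,(1+|Z||\tilde Z|)\,dt\,\Big|\,\cF^W_\tau\Big].
\]
In particular, $Z$ belongs to BMO, with a bound depending only on $C$ and $T$.
\end{lemma}
\pf
Put $y=Y-\tilde Y$ and $z=Z-\tilde Z$. From
$|Z|^2+|\tilde Z|^2=|z|^2+2Z'\tilde Z$ we get
\[
|\phi-\tilde\phi|\le C|z|^2+2C(1+|Z||\tilde Z|).
\]
The function $\psi(y)=(e^{2C|y|}-1-2C|y|)/(2C^2)$ is nonnegative and twice
continuously differentiable. Its derivatives satisfy
$\frac12\psi_{yy}-C|\psi_y|=1$, and $|\psi_y|\le K|y|$ for $|y|\le2C$. So the
drift of $\psi(y_t)$ is at least $|z|^2-K|y|(1+|Z||\tilde Z|)$, and its
stochastic integral is a martingale. Integrate from $\tau$ to $T$ and use
$\psi(y_T)=0\le\psi(y_\tau)$. For the last assertion take
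$(\tilde Y,\tilde Z,\tilde\phi)=(1,0,0)$.
\eof

\begin{theorem}\label{main}
Let $\gamma\in(-\infty,0)\cup(0,1)$. Under Assumptions \ref{A1} and \ref{A2},
system \eqref{P} has exactly one uniformly positive solution.
\end{theorem}
\pf
\emph{Step 1: compact control sets.} Let $k\ge k_0$ be an integer. The
coefficients $a^i,v^i,L$ are bounded on $A_k$, so $G^i_k$ is uniformly
Lipschitz on $\R\times\R^n$. By (F1), system \eqref{g} with
$g^i=G^i_k(P^i,\Lambda^i)$ has a solution $(P^{k,i},\Lambda^{k,i})_{i\in\cM}$.

If $u$ is an $A_k$-valued control, then $\E\sup_t\Gamma_t^2<\infty$. Hence $u$
is regular and $\Gamma P^{k,\alpha}$ is of class (D). Moreover
$\epsilon\Delta\ge0$, and (F2) provides an $A_k$-valued control $u^k$ with
$\Delta=0$. Lemma \ref{ver}(i) gives
\begin{equation}\label{repk}
\epsilon I_t(u)\le\epsilon P^{k,\alpha}_t=\epsilon I_t(u^k)
\qquad\text{for every $A_k$-valued control $u$.}
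\end{equation}
Since $u^k$ is also $A_{k+1}$-valued, \eqref{repk} and Remark \ref{regime} show
that $\epsilon P^{k,i}$ is nondecreasing in $k$.

\emph{Step 2: bounds.} By (H1) and (H2) there is $\kappa>0$ such that
$|a^i(u_0)+L(u_0)|\le\kappa$, and $\epsilon(a^i+L)\le\kappa$ on $A$. The
processes $P^i_t=e^{\pm\kappa(T-t)}$, $\Lambda^i=0$, $g^i=\pm\kappa P^i$
satisfy \eqref{g}. For them
\[
\Delta=(\pm\kappa-a-L)P^\alpha+(P^\alpha-1)L .
\]
So, for an $A_k$-valued control $u$, Lemma \ref{ver}(i) yields
\[
a+L\le\kappa\ \Longrightarrow\ I_t(u)\le e^{\kappa T},\qquad
a+L\ge-\kappa\ \Longrightarrow\ I_t(u)\ge e^{-\kappa T}.
\]
Both implications apply to the constant control $u_0$. The first applies to
$u^k$ if $\epsilon=1$, and the second if $\epsilon=-1$. In either case
\eqref{repk} and Remark \ref{regime} give
\[
e^{-\kappa T}\le P^{k,i}_t\le e^{\kappa T}.
\]
By continuity of paths, the bounds and the monotonicity hold for all $t$
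outside one null set. Hence $P^i=\lim_kP^{k,i}$ exists and obeys the same
bounds.

\emph{Step 3: passage to the limit.} We fix $i$ and omit it; as $\cM$ is
finite, the subsequences below can be taken common to all $i$. By Step 2 and
Lemma \ref{ham}(i), Lemma \ref{energy} applies to all the $(P^k,\Lambda^k)$
with one constant $C$. Thus $\zeta^k=1+|\Lambda^k|$ is bounded in $L^2$. Pass
to a subsequence along which it converges weakly to some $\zeta$. For
$\nu\ge k$, monotonicity gives $|P^\nu-P^k|\le|P-P^k|$, so by Lemma
\ref{energy}
\begin{align*}
\limsup_{\nu\to\infty}\|\Lambda^\nu-\Lambda^k\|^2
&\le K\lim_{\nu\to\infty}\E\int_0^T|P-P^k|\,\zeta^k\zeta^\nu\,dt\\
&=K\,\E\int_0^T|P-P^k|\,\zeta^k\zeta\,dt\ \le\ K\|(P-P^k)\zeta\| .
\end{align*}
The last term tends to $0$ as $k\to\infty$ by dominated convergence. By the
triangle inequality, $(\Lambda^k)$ is Cauchy in $L^2$. Let $\Lambda$ be its
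limit, and pass to a further subsequence that converges a.e.

At a point $(\omega,t)$ of convergence, $(\Lambda^k)$ is bounded. By Lemma
\ref{ham}(ii) there is a finite $k_*=k_*(\omega,t)$ such that, for $k\ge k_*$,
\[
G_k(P^k,\Lambda^k)=G_{k_*}(P^k,\Lambda^k)\longrightarrow
G_{k_*}(P,\Lambda)=G_\infty(P,\Lambda).
\]
This convergence also holds in $L^1(dt\otimes d\mathbb P)$, by Lemma
\ref{ham}(i) and the uniform integrability of $(|\Lambda^k|^2)$. So the time
integrals and the stochastic integrals in the equation for $P^k$ converge
uniformly in $t$, in probability, and the limit satisfies \eqref{P}. Lemma
\ref{energy} shows that $\Lambda$ belongs to BMO.

\emph{Step 4: uniqueness.} Let $(P^i,\Lambda^i)_{i\in\cM}$ be any uniformly
positive solution. Then $\epsilon\Delta\ge0$ for every control. As the $P^i$
are bounded, Lemma \ref{ver}(i) gives
\begin{equation}\label{rep}
\epsilon P^\alpha_t=\epsilon I_t(u)
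+\Gamma_t^{-1}\,\E_t\int_t^T\Gamma|\Delta|\,ds
\qquad\text{for every regular $u$.}
\end{equation}
There is a predictable $A$-valued process $\hat u$ with $\Delta=0$. Indeed, at
each $(\omega,t)$ take the least integer $k\ge k_0$ with
$G^\alpha_k(P^\alpha,\Lambda^\alpha)=G^\alpha_\infty(P^\alpha,\Lambda^\alpha)$,
and use the maximizer over $A_k$ given by (F2). Every predictable $A$-valued
$\hat u$ with $\Delta=0$ satisfies $N(\hat u)\le K(1+|\Lambda^\alpha|^2)$ by
Lemma \ref{ham}(ii). It is therefore a control, and it is regular by Lemma
\ref{ver}(ii).

It follows from \eqref{rep} that $\epsilon P^\alpha_t$ is a.s.\ the largest of
the variables $\epsilon I_t(u)$, $u$ regular. This description does not mention
the solution. By Remark \ref{regime} and continuity, it determines every $P^i$.
The martingale part of $P^i$ then determines $\Lambda^i$.
\eof

Identity \eqref{rep} also solves the investor's problem.

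\begin{theorem}\label{opt}
Under the hypotheses of Theorem \ref{main}, let $(P^i,\Lambda^i)_{i\in\cM}$ be
the uniformly positive solution of \eqref{P}. Then
\[
V(x,i_0)=\frac{x^\gamma}\gamma P^{i_0}_0 .
\]
A predictable pair $(\hat\pi,\hat c)$ is admissible and optimal if and only if,
$dt\otimes d\mathbb P$-a.e.,
\[
(\hat\pi,\hat c)\in\argmax_{(\pi,c)\in\Theta}
\Big[-\frac{1-\gamma}2|\pi'\sigma^\alpha|^2P^\alpha
+\pi'(P^\alpha b^\alpha+\sigma^\alpha\Lambda^\alpha)
+\frac{c^\gamma}\gamma-P^\alpha c\Big].
\]
Such a pair exists.
\end{theorem}
\pf
We first check that $\cU$ is the set of regular controls. For $\gamma<0$ this
is the definition of $\cU$: the rates $\rho^i$ are bounded, and
$\int_0^T(cX)^\gamma dt<\infty$ implies $\int_0^Tc^\gamma dt<\infty$ because
$X$ is positive and continuous. For $\gamma\in(0,1)$, the bound
$c^\gamma\le1+c$ shows that $\cU$ is the set of all controls. Each of them has
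$\Delta\ge0$, and so is regular by Lemma \ref{ver}(ii).

For $u=(\pi,c)\in\cU$, identity \eqref{rep} at $t=0$ reads
\[
J(x,i_0;\pi,c)=\frac{x^\gamma}\gamma I_0(u)
=\frac{x^\gamma}\gamma P^{i_0}_0
-\frac{x^\gamma}{|\gamma|}\,\E\int_0^T\Gamma|\Delta|\,dt .
\]
Since $\Gamma>0$, the last term vanishes exactly when $\Delta=0$ a.e., which is
the stated condition. By Step 4, predictable pairs with $\Delta=0$ exist and
are all regular.
\eof

\section{Exponential utility}\label{exp}
Let $U(x)=-e^{-\beta x}$ with $\beta>0$. We keep Assumption \ref{A1} and
suppose that $r^i=r$ is deterministic and independent of $i$. Now $\pi$ and $c$
are amounts of money, so that
\[
dX=(rX+\pi'b^\alpha-c)\,dt+\pi'\sigma^\alpha dW,\qquad X_0=x\in\R,
\]
and $U(c_t)$ replaces $U(c_tX_t)$ in $J$. The function
\[
h_t=\Big(e^{-\int_t^Tr_sds}+\int_t^Te^{-\int_t^sr_\theta d\theta}ds\Big)^{-1}
\]
lies between positive constants and satisfies $dh=h(h-r)dt$, $h_T=1$. Let
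$\Pi\subset\R^m$ be closed and nonempty. The set $\cU$ consists of the
predictable $\Pi\times\R$-valued pairs such that
$\int_0^T(|\pi|^2+|c|)dt<\infty$ a.s.\ and $e^{-\beta hX}$ is of class (D). The
system considered in \cite{HSX} is \eqref{g} with
\begin{equation}\label{gexp}
g^i=\beta h\inf_{\pi\in\Pi}\Big[\frac{\beta h}2P^i|\pi'\sigma^i|^2
-\pi'(P^ib^i+\sigma^i\Lambda^i)\Big]+hP^i\big(1-\ln(hP^i)\big)-\rho^iP^i .
\end{equation}

\begin{theorem}
System \eqref{g}, \eqref{gexp} has exactly one uniformly positive solution, and
$V(x,i_0)=-e^{-\beta h_0x}P^{i_0}_0$. Optimal strategies exist. They are the
predictable pairs for which, a.e., $\hat\pi$ attains the infimum in
\eqref{gexp} with $i=\alpha_t$, and
\[
\hat c=hX-\beta^{-1}\ln(hP^\alpha).
\]
\end{theorem}
\pf
Take $\epsilon=-1$ and $A=\Pi\times\R$. For $u=(\pi,w)\in A$ set
\begin{gather*}
a^i(u)=\tfrac12\beta^2h^2|\pi'\sigma^i|^2-\beta h\pi'b^i+hw-\rho^i,\qquad
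v^i(u)=-\beta h(\sigma^i)'\pi,\\
L(u)=e^{-w},\qquad N(u)=1+|\pi|^2+|w|+e^{-w}.
\end{gather*}
Property (H1) is clear. Property (H2) follows from
$\sigma^i(\sigma^i)'\ge\delta I_m$ and the inequality
$hpw+e^{-w}\ge(|w|+e^{-w})/K-K$, valid when $hp$ lies between positive
constants. The function $w\mapsto hpw+e^{-w}$ has the unique minimum point
$w=-\ln(hp)$, with value $hp(1-\ln(hp))$. Hence \eqref{gexp} equals
$G^i_\infty(P^i,\Lambda^i)$, and the proof of Theorem \ref{main} gives
existence, uniqueness and \eqref{rep}.

Under the substitution $w=\beta(c-hX)$, the wealth equation becomes
\[
d(hX)=h(\pi'b^\alpha-w/\beta)\,dt+h\pi'\sigma^\alpha dW .
\]
Conversely, this equation recovers $X$, and then $c$, from a control $(\pi,w)$.
By It\^o's formula,
$\Gamma_t=\exp\big(-\int_0^t\rho^\alpha ds-\beta(h_tX_t-h_0x)\big)$. So the
strategies in $\cU$ with $J>-\infty$ correspond exactly to the regular
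controls. For these, \eqref{rep} gives
\[
J=-e^{-\beta h_0x}I_0(u)
=-e^{-\beta h_0x}\Big(P_0^{i_0}+\E\int_0^T\Gamma|\Delta|\,dt\Big).
\]
The stated conditions say that $\Delta=0$ a.e., and we conclude as in Theorem
\ref{opt}.
\eof

\begin{remark}
Theorems 5.2 and 5.3 of \cite{HSX} express this result in the variables
$Y^i=-\beta^{-1}\ln P^i$ and $Z^i=-\Lambda^i/(\beta P^i)$. The substitution is
a bijection from uniformly positive solutions onto solutions with $Y^i$ bounded
and $Z^i$ in BMO.
\end{remark}

\section{Concluding remarks}\label{con}
The systems of \cite{HSX} for positive powers, negative powers, and exponential
utility with a deterministic rate are all instances of (H1) and (H2). The proof
gives slightly more than the original statements. The zero portfolio need not
be feasible. Also, Step 4 does not use the BMO property, so uniqueness holds
among all solutions with $P^i$ between positive constants and
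$\int_0^T|\Lambda^i|^2dt<\infty$ a.s. We have not revisited the two other cases
in \cite{HSX}, logarithmic utility and exponential utility with a random rate
in a complete market. Their regime systems are affine in the martingale
integrand and are solved there by different arguments.

\end{document}
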